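\documentclass[a4paper,11pt]{article}
\usepackage[scale=0.72]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pa}{pa}

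\title{\textbf{Closed-form maximum likelihood estimation\\ in mixed interaction models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hierarchical interaction models describe discrete and continuous variables jointly. They contain hierarchical log-linear models, Gaussian graphical models and mixed graphical models. We determine exactly which of them have a closed-form maximum likelihood estimator (MLE). The MLE is a rational function of the data if and only if the model satisfies a combinatorial condition, the Mixed Elimination Property (MEP). It is an algebraic function if and only if the model is collapsible onto its discrete variables. For every other model it is not an elementary function in the sense of Liouville. In particular, a mixed graphical model has rational MLE only if its marked graph is decomposable. This proves the converse of a 1989 theorem of Frydenberg and Lauritzen.
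\end{abstract}

\section{Introduction}

Conditional Gaussian distributions are the standard setting for graphical modelling when some variables are categorical and others are real-valued. Lauritzen and Wermuth \cite{LW89} introduced the \emph{mixed graphical models} built from them. Edwards \cite{Edw90} enlarged this class to the \emph{hierarchical interaction models}, which also cover analysis of variance with structured means and variances. See \cite{Edw00,Lau96} for the theory and its applications. In general the maximum likelihood estimate (MLE) of such a model is computed iteratively, for instance by modified iterative proportional scaling \cite{FE89}.

When all variables are of one kind, the graphical models that need no iteration are known. A log-linear model whose generators have the running intersection property is fitted by a product formula \cite{Hab74}. Conversely, Geiger, Meek and Sturmfels \cite{GMS06} showed that a discrete graphical model has rational MLE only if its graph is chordal. Sturmfels and Uhler \cite{SU10} proved the same for Gaussian graphical models. More general theories of rational estimators have been developed for discrete models \cite{Huh14,DMS21} and for Gaussian models \cite{AGKMS}.

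For mixed graphical models, Frydenberg and Lauritzen \cite{FL89} found explicit estimates when the marked graph is decomposable. To our knowledge no converse has been established, for graphical models or for the larger hierarchical class. The theories above do not supply one, because the likelihood equations of a mixed model need not be algebraic. We therefore ask, ``Which hierarchical interaction models have an MLE in closed form?'' We answer this for three meanings of closed form: rational, algebraic and elementary.

Our first result, Theorem \ref{thm:elementary}, says that exponentials and logarithms never help. If the MLE can be built from the data by exponentials, logarithms and the solution of polynomial equations, then it is algebraic. This happens exactly when the model is collapsible onto its discrete variables. Collapsibility was studied by Frydenberg \cite{Fry90} and Edwards \cite{Edw90}, and it is easy to see that it suffices. To prove that it is necessary we combine Ax's theorem \cite{Ax71} with the positivity of the Fisher information. The argument is in the tradition of Rosenlicht \cite{Ros69} and Risch \cite{Ris79}.

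Our second result, Theorem \ref{thm:rational}, says that the MLE is rational exactly when the model has the Mixed Elimination Property (MEP). Such a model is fitted in a single pass, by least squares for each continuous variable and the product formula for the discrete ones. This direction follows the classical decomposition method of \cite{FL89}, and our contribution is again the converse. We reduce every collapsible model without the MEP to a short list of small models, each of which is checked by hand. Figure \ref{fig:main} summarizes the results.

\begin{figure}[ht]
\centering
$\begin{array}{ccccc}
\fbox{MEP} & \overset{\text{Thm.~\ref{thm:rational}}}{\Longleftrightarrow} & \fbox{rational MLE} & & \\[6pt]
\Downarrow & & \Downarrow & & \\[2pt]
\fbox{collapsible} & \overset{\text{Thm.~\ref{thm:elementary}}}{\Longleftrightarrow} & \fbox{algebraic MLE} & \overset{\text{Thm.~\ref{thm:elementary}}}{\Longleftrightarrow} & \fbox{elementary MLE}
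\end{array}$
\caption{Closed forms for hierarchical interaction models.}\label{fig:main}
\end{figure}

Section \ref{sec:prelim} defines the models and the three notions of closed form, and collects operations that preserve rationality. Section \ref{sec:collapse} treats algebraic and elementary estimators, and Section \ref{sec:MEP} treats rational ones. In Section \ref{sec:families} we specialize to graphical and homogeneous models. Section \ref{sec:disc} lists questions that remain open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hierarchical Log-Linear Models}

Let $\Delta$ be a finite set of discrete variables. Each $\delta\in\Delta$ has a finite set of levels $\cI_\delta=\{0,1,\dots\}$ of size at least two. The elements of $\cI=\prod_\delta \cI_\delta$ are called \textbf{cells}, and $i_a$ denotes the restriction of a cell $i$ to $a\subseteq\Delta$.

A \textbf{complex} $\cC$ is a possibly empty family of subsets of $\Delta$ that is closed under taking subsets. Let $F(\cC)\subseteq\R^{\cI}$ be the span of the functions that depend only on $i_a$ for some $a\in\cC$. Thus $F(\emptyset)=0$, the space $F(\{\emptyset\})$ consists of the constants, and $F(2^S)$ is the algebra of functions of $i_S$.

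Let $\cD$ be a nonempty complex that contains all singletons. Its \textbf{log-linear model} is the set of $p\in\R^{\cI}_{>0}$ with $\log p\in F(\cD)$. We do not normalize $p$. For a positive table of counts $u$, the MLE is the unique $p$ in the model with $p-u\perp F(\cD)$.

\begin{definition}
The complex $\cD$ is \textbf{decomposable} if its maximal sets can be ordered $a_1,\dots,a_r$ so that each $s_j=a_j\cap(a_1\cup\dots\cup a_{j-1})$, $j\geq2$, lies in one of $a_1,\dots,a_{j-1}$.
\end{definition}

Equivalently, $\cD$ is the family of complete subsets of a chordal graph \cite{BFMY83}. The next proposition is due to \cite{Hab74} in one direction, and to \cite{GMS06} for graphical $\cD$ in the other. We include a proof for arbitrary $\cD$, using restriction to faces as in \cite{CS21}.

\begin{prop}\label{prop:discrete}
The MLE of the log-linear model of $\cD$ is a rational function of $u$ if and only if $\cD$ is decomposable. In that case, with $u(i_a)$ denoting marginal counts,
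\begin{equation}\label{eq:junction}
\hat p(i)=\frac{\prod_{j=1}^r u(i_{a_j})}{\prod_{j=2}^r u(i_{s_j})}.
\end{equation}
\end{prop}

\begin{proof}
Formula \eqref{eq:junction} is in \cite{Hab74}. Suppose that the MLE is rational, and let $J\neq\emptyset$ be the zero set of a nonnegative function in $F(\cD)$. The closure of the model maps homeomorphically onto the cone of marginals. Over the relative interior of the face defined by $J$, it is the log-linear model of $F(\cD)|_J$, extended by zero \cite[\S4.2]{Ful93}. So the MLE of this smaller model at $u\in\R^J_{>0}$ is $\lim_{\varepsilon\to0}\hat p(u+\varepsilon u_0)$, for a fixed generic positive table $u_0$. This limit is rational in $u$.

Suppose that $\cD$ is not decomposable. Then there is a minimal set $b\notin\cD$ with $|b|\geq3$, or the graph of $\cD$ has a chordless cycle $b=\{\delta_1,\dots,\delta_k\}$ with $k\geq4$. Define $J$ by requiring $i_\delta\in\{0,1\}$ for $\delta\in b$ and $i_\delta=0$ otherwise. In the second case also require $i_{\delta_3}=\dots=i_{\delta_k}$. Then $J$ is a zero set as above. It is a binary cube of some dimension $n\geq3$, and the orthogonal complement of $F(\cD)|_J$ is spanned by the parity function $\chi$. The MLE is therefore $u+t\chi$, where
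\[
\prod_{\chi(i)=1}(u(i)+t)-\prod_{\chi(i)=-1}(u(i)-t)=0 .
\]
After a linear change of variables the left side is a difference of two squarefree monomials in disjoint variables, so it is irreducible. Its degree in $t$ is $2^{n-1}-1\geq3$. By Gauss's lemma it has no root in $\R(u)$, a contradiction.
\end{proof}

We will also use Dirac's theorem \cite{Dir61}: a chordal graph that is not complete has two nonadjacent simplicial vertices. Here a vertex is \emph{simplicial} if its neighbors are pairwise adjacent. It follows that a chordal graph has a simplicial vertex outside any complete proper subset of its vertices.

\subsection{Hierarchical Interaction Models}

Let $\Gamma$ be a finite set of continuous variables, with values $y\in\R^\Gamma$. A \textbf{conditional Gaussian} measure on $\cI\times\R^\Gamma$ has density
\begin{equation}\label{eq:CG}
f(i,y)=\exp\bigl(g(i)+h(i)^Ty-\tfrac12y^TK(i)y\bigr),
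\end{equation}
where every $K(i)$ is positive definite. Given $i$, the vector $y$ is normal with covariance $\Sigma(i)=K(i)^{-1}$ and mean $\mu(i)=\Sigma(i)h(i)$. The mass $p(i)$ of the cell $i$ satisfies
\begin{equation}\label{eq:mass}
2\log p=2g+q-\log\det K+|\Gamma|\log 2\pi,\qquad\text{where } q(i):=h(i)^TK(i)^{-1}h(i).
\end{equation}

\begin{definition}[\cite{Edw90}]\label{def:model}
Let $\cD$ be as above. Let $\cL_\gamma$ and $\cQ_{\gamma\eta}=\cQ_{\eta\gamma}$, for $\gamma,\eta\in\Gamma$, be complexes with
\[
\cQ_{\gamma\eta}\subseteq\cQ_{\gamma\gamma}\subseteq\cL_\gamma\subseteq\cD\qquad\text{and}\qquad\emptyset\in\cQ_{\gamma\gamma}.
\]
The \textbf{hierarchical interaction model} $\cM$ consists of the densities \eqref{eq:CG} with $g\in F(\cD)$, $h_\gamma\in F(\cL_\gamma)$ and $K_{\gamma\eta}\in F(\cQ_{\gamma\eta})$.
\end{definition}

We write $S_\gamma$ for the union of the sets in $\cQ_{\gamma\gamma}$. We write $G$ for the graph on $\Gamma$ in which $\gamma\neq\eta$ are adjacent when $\cQ_{\gamma\eta}$ is nonempty.

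\begin{example}\label{ex:running}
Let $\Delta=\{1,2\}$ and let there be one continuous variable. Listing each complex by its maximal sets, consider four models:
\[
\begin{array}{c|cccc}
 & \cM_1 & \cM_2 & \cM_3 & \cM_4\\ \hline
\cD & [1][2] & [12] & [12] & [12]\\
\cL & [1][2] & [1][2] & [1][2] & [12]\\
\cQ & \{\emptyset\} & \{\emptyset\} & [1] & [1]
\end{array}
\]
The model $\cM_1$ says that the two factors are independent given a measurement with constant variance. The model $\cM_2$ is additive two-way analysis of variance. In $\cM_3$ and $\cM_4$ the variance depends on the first factor.
\end{example}

The exponents in \eqref{eq:CG} span a vector space $\cF=F(\cD)\oplus E$, where $E$ consists of the terms that are linear or quadratic in $y$. We call an element \textbf{admissible} if all its matrices $K(i)$ are positive definite. A sample gives the sufficient statistic $\tau\in\cF^*$, where $\tau(\varphi)$ is the sum of $\varphi$ over the observations. The following is the mean value parametrization of a regular exponential family \cite[Ch.~9]{BN78}. It holds for any space $\cF$ of functions of degree at most two in $y$ that contains the constants and an admissible element.

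\begin{prop}\label{prop:mean}
The map sending $f\in\cM$ to the functional $\varphi\mapsto\sum_i\int\varphi f\,dy$ is a real-analytic diffeomorphism onto an open convex cone $\cT\subseteq\cF^*$. Its inverse is the MLE. The cone $\cT$ contains the functional of every conditional Gaussian measure.
\end{prop}

\subsection{Closed Forms}

We regard the fitted values $p,\mu,\Sigma$ as analytic functions on $\cT$.

\begin{definition}\label{def:closed}
The MLE is \textbf{rational} if all fitted values lie in $k_0=\C(\tau)$, and \textbf{algebraic} if they are algebraic over $k_0$. It is \textbf{elementary} if there are holomorphic germs $u_1,\dots,u_m$ at some point of $\cT$ such that, with $k_j=k_{j-1}(u_j,e^{u_j})$,
\begin{enumerate}[nosep]
\item for each $j$, at least one of $u_j$ and $e^{u_j}$ is algebraic over $k_{j-1}$, and
\item all fitted values are algebraic over $k_m$.
\end{enumerate}
\end{definition}

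Thus an elementary formula may use finitely many exponentials, logarithms and roots of arbitrary polynomials.

\begin{remark}\label{rem:regular}
Coprime polynomials remain coprime as convergent power series. Hence the denominators of a rational MLE, written in lowest terms, do not vanish on $\cT$. In particular, its restriction to any affine subspace that meets $\cT$ is rational.
\end{remark}

Ax's theorem \cite[Thm.~3]{Ax71} states that if holomorphic germs $u_1,\dots,u_n$ are linearly independent over $\Q$ modulo constants, then $\C(u,e^u)$ has transcendence degree over $\C$ at least $n$ plus the rank of the Jacobian of $u$. Adjoining generic constant multiples of the coordinates of $\tau$ to the list gives the form that we need.

\begin{theorem}[\cite{Ax71}]\label{thm:Ax}
If the germs $u_1,\dots,u_n$ are linearly independent over $\Q$ modulo constants, then $k_0(u_1,\dots,u_n,e^{u_1},\dots,e^{u_n})$ has transcendence degree at least $n$ over $k_0$.
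\end{theorem}

\subsection{Regression Spaces}

In Section \ref{sec:MEP} we will hold $p$ fixed and simplify the Gaussian part of a model. The simplified models need not be hierarchical, so we work with a larger class.

\begin{definition}
A \textbf{regression space} consists of a finite set $J$ of cells, weights $p\in\R^J_{>0}$, and a vector space $E$ of functions $\theta(i,y)=h(i)^Ty-\frac12y^TK(i)y$ that contains an admissible element. Its \textbf{mean map} $\Phi:E\dashrightarrow E^*$ is given by
\[
\Phi(\theta)(\varphi)=\sum_{i\in J}p(i)\,\mathbb E_i\,\varphi(i,y),\qquad \mathbb E_i\,y=\mu(i),\quad \mathbb E_i\,yy^T=\Sigma(i)+\mu(i)\mu(i)^T .
\]
\end{definition}

These formulas make sense for every complex $\theta$ whose matrices $K(i)$ are invertible. Apply Proposition \ref{prop:mean} to $\R^J\oplus E$. It shows that $\Phi$ maps the admissible elements bijectively onto an open set $\cT_E$, with analytic inverse $\hat\theta$. It also shows that any real means and positive definite covariances define a functional in $\cT_E$. We call the space \textbf{rational} if $\hat\theta$ is rational. This is equivalent to $\Phi$ being birational.

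\begin{lemma}\label{lem:unique}
If a regression space is rational and $\Phi(\theta)\in\cT_E$, then $\theta$ is admissible.
\end{lemma}

\begin{proof}
By Remark \ref{rem:regular}, $\hat\theta$ is regular at $\Phi(\theta)$. So the identity $\hat\theta\circ\Phi=\mathrm{id}$ of rational maps can be evaluated at $\theta$.
\end{proof}

Rationality is not affected by an invertible linear change of $y$ in each cell, or by a common rescaling of the weights. Nor is it affected by merging cells on which all functions in $E$ agree and adding their weights. We need three further operations.

\begin{lemma}\label{lem:operations}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Suppose that a finite group acts by weight-preserving permutations of the cells together with linear maps of $y$, and that it preserves a rational space $E$. Then the subspace of invariants is rational.
\item Let the weights $p_\varepsilon$ and a basis of $E_\varepsilon$ depend continuously on $\varepsilon\geq0$, and suppose that they define rational spaces for $\varepsilon>0$. We allow $p_0$ to have zeros. If $E_0$ contains an admissible element and restricts injectively to the support of $p_0$, then this restriction is rational.
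\item Let $E$ be rational, and let $z$ be a nonzero linear form in $y$ with $z^2\in E$. Then the restriction $E'$ of $E$ to the hyperplane $z=0$ is rational.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\alpha$ be the averaging projection onto the invariants. It preserves admissibility. If $\theta$ is invariant and admissible, then $\Phi(\theta)$ is invariant. So $\Phi(\theta)=\tau'\circ\alpha$, where $\tau'$ is its restriction to the invariants. Thus $\theta=\hat\theta(\tau'\circ\alpha)$, which is rational in $\tau'$ by Remark \ref{rem:regular}.

(b) The limiting mean map $\Phi_0$ is dominant. Suppose that it is not birational. Then a generic fiber contains two points at which $\Phi_0$ is locally biholomorphic and at which $K(i)$ is invertible for all $i\in J$. Near these points $\Phi_\varepsilon\to\Phi_0$ uniformly. So for small $\varepsilon>0$ the map $\Phi_\varepsilon$ takes each value in some open set at least twice. This contradicts birationality.

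(c) Use linear coordinates $(w,z)$. Choose a basis $\varphi_j$ of $E$ adapted to the filtration by order of vanishing along $z=0$, and let $d_j\in\{0,1,2\}$ be the orders. For $\varepsilon>0$ the functions $\varepsilon^{-d_j}\varphi_j(i,w,\varepsilon z)$ span a rational space. As $\varepsilon\to0$ they converge to a basis of a space $E_0=E'\oplus zE''\oplus z^2E'''$, where $E''$ and $E'''$ do not involve $z$. It contains an admissible element because $z^2\in E$. By (b) it is rational, and by (a) applied to $z\mapsto-z$, so is $E'\oplus z^2E'''$. The mean map of this sum is the product of the mean maps of its summands, so each of them is birational.
\end{proof}

We refer to (c) as \emph{deleting} $\gamma$ when $z=y_\gamma$, and as \emph{contracting} the edge $\gamma\eta$ when $z=y_\gamma-y_\eta$.

\section{Collapsibility}\label{sec:collapse}

In this section we determine when the MLE is algebraic, and we show that otherwise it is not elementary.

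\begin{definition}\label{def:collapsible}
For a connected component $C$ of $G$, put $S_C=\bigcup_{\gamma\in C}S_\gamma$. The model $\cM$ is \textbf{collapsible} if
\[
a\cup b\cup S_C\in\cD
\]
for every component $C$, all $\gamma,\eta\in C$ (possibly equal), and all $a\in\cL_\gamma$ and $b\in\cL_\eta$.
\end{definition}

In Example \ref{ex:running}, all models except $\cM_1$ are collapsible. The next lemma explains the name.

\begin{lemma}\label{lem:collapse}
The model $\cM$ is collapsible if and only if $q\in F(\cD)$ for all admissible $(h,K)\in E$. In that case $p$ ranges over the log-linear model of $\cD$, independently of $(h,K)$.
\end{lemma}

\begin{proof}
The matrix $K$ is block diagonal, with one block for each component $C$, and that block depends only on $i_{S_C}$. If $\cM$ is collapsible, then $q$ and $\log\det K$ therefore lie in $F(\cD)$. By \eqref{eq:mass}, the conditions $g\in F(\cD)$ and $\log p\in F(\cD)$ are then equivalent.

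Conversely, suppose that $q$ always lies in $F(\cD)$. For $d\subseteq\Delta$ let $m_d$ be the indicator function of the cells with $i_\delta\neq0$ for all $\delta\in d$. Then $m_dm_{d'}=m_{d\cup d'}$. Restriction to $\{0,1\}^\Delta$ shows that $\sum c_dm_d\in F(\cD)$ forces $c_d=0$ for $d\notin\cD$.

Let $C,\gamma,\eta,a,b$ be as in Definition \ref{def:collapsible}. Polarizing $q$ in $h$ gives $m_am_b(K^{-1})_{\gamma\eta}\in F(\cD)$. Take $K=I-tN$, where $N$ is the adjacency matrix of $G$ with diagonal entries $N_{\zeta\zeta}=\sum_{\delta\in S_\zeta}m_{\{\delta\}}$. Expanding in $t$ shows that $m_am_b(N^k)_{\gamma\eta}\in F(\cD)$ for all $k\geq0$. This function is a sum of terms $m_d$, one for each walk of length $k$ from $\gamma$ to $\eta$, where each vertex $\zeta$ carries a loop for every $\delta\in S_\zeta$. Some walk uses all the loops in $C$, and it contributes $m_{a\cup b\cup S_C}$. Hence $a\cup b\cup S_C\in\cD$.
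\end{proof}

We now isolate the transcendental part of the likelihood equations. Let $\Lambda=\Z^{\cI}\cap F(\cD)^\perp$. This lattice spans $F(\cD)^\perp$. For $c\in\Lambda$ define
\[
z_c=\sum_ic(i)q(i),\qquad \ell_c=\sum_ic(i)\log\det K(i),\qquad w_c=\prod_i\bigl(p(i)^2\det K(i)\bigr)^{c(i)} .
\]
The first two are functions of $\theta=(h,K)\in E$, and we extend them linearly in $c$. By \eqref{eq:mass},
\begin{equation}\label{eq:exp}
w_c=e^{z_c}\qquad\text{on }\cM .
\end{equation}

Up to a constant, $\psi_i=\frac12(q(i)-\log\det K(i))$ is the cumulant function in the cell $i$. The fitted values therefore satisfy
\begin{equation}\label{eq:score}
\tau(\varphi)=\sum_ip(i)\varphi(i)\quad(\varphi\in F(\cD)),\qquad\quad \tau(\varphi)=\sum_ip(i)\,d\psi_i(\varphi)\quad(\varphi\in E).
\end{equation}
The Fisher information $H=\sum_ip(i)\,d^2\psi_i$ is positive definite on $E$. Let $\langle\cdot,\cdot\rangle$ be the inner product $\frac12H^{-1}$ on $E^*$. We define two bilinear forms on $F(\cD)^\perp$, with coefficients that are rational in $(p,h,K)$:
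\[
Z(c,v)=-\langle dz_c,\,dz_v-d\ell_v\rangle,\qquad A(c,v)=2\sum_i\frac{c(i)v(i)}{p(i)}-\langle d\ell_c,\,dz_v-d\ell_v\rangle .
\]

\begin{lemma}\label{lem:derivation}
Let $k$ be a field containing $k_0$ and the fitted values, and let $D$ be a derivation of $k$ that vanishes on $k_0$. Then $v=Dp$ lies in $\Lambda\otimes k$, and for all $c\in\Lambda$,
\[
Dz_c=Z(c,v),\qquad Dw_c/w_c=A(c,v).
\]
\end{lemma}

\begin{proof}
The equations \eqref{eq:score} are rational in $(p,h,K)$, so we may apply $D$ to them. The first set gives $v\perp F(\cD)$. The second gives $\frac12(dz_v-d\ell_v)+H\,D\theta=0$. The formulas now follow from the chain rule.
\end{proof}

Where $A$ is nondegenerate, define an operator $T$ by $Z(c,v)=A(c,Tv)$. Its trace is the obstruction to an elementary formula.

\begin{lemma}\label{lem:trace}
If $\cM$ is not collapsible, then at some point of $\cM$ the form $A$ is nondegenerate and $\tr T<0$.
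\end{lemma}

\begin{proof}
By Lemma \ref{lem:collapse}, some $z_c$ is not identically zero. Let $n$ be the least order of vanishing at $K=I$ of the functions $K\mapsto z_c(h,K)$, over all $c$ and $h$.

We first bound $d\ell_c$. Its value in the direction $K'$ is
\[
\sum_{\gamma,\eta}\ \sum_ic(i)\,K'_{\gamma\eta}(i)\,(K(i)^{-1})_{\gamma\eta}.
\]
Each inner sum is a value of the polarization of $z_c$ in $h$, because $K'_{\gamma\eta}\in F(\cL_\gamma)$ and $1\in F(\cL_\eta)$. So $d\ell_c$ vanishes to order at least $n$ at $K=I$. At $K=I$ its value is $\sum_ic(i)\tr K'(i)$, which is zero because $\tr K'\in F(\cD)$. Hence $d\ell_c$ vanishes to order at least $\max(n,1)$.

Choose $c_0$, $h$ and $N$ so that $z_{c_0}(h,I+tN)$ has order exactly $n$ in $t$. Consider the curve $(g,h,K)=(0,h,I+tN)$ in $\cM$. Let $\nu$ be the least order in $t$ of the covectors $dz_c$ along this curve. If $n\geq1$, then differentiating $z_{c_0}$ in the direction $N$ shows that $\nu\leq n-1$. If $n=0$, then differentiating it in the direction $h$ shows that $\nu=0$. In both cases
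\[
dz_c=t^\nu\pi_c+O(t^{\nu+1}),\qquad d\ell_c=O(t^{\nu+1}),
\]
where $c\mapsto\pi_c$ is a nonzero linear map. Consequently
\[
A(c,v)=2\sum_i\frac{c(i)v(i)}{p(i)}+O(t),\qquad Z(c,v)=-t^{2\nu}\bigl(\langle\pi_c,\pi_v\rangle+O(t)\bigr).
\]
The leading term of $A$ is positive definite. The form $\langle\pi_c,\pi_v\rangle$ is positive semidefinite and nonzero. So $\tr T<0$ for small $t\neq0$.
\end{proof}

\begin{theorem}\label{thm:elementary}
For a hierarchical interaction model $\cM$ the following are equivalent:
\begin{enumerate}[nosep]
\item $\cM$ is collapsible;
\item the MLE is algebraic;
\item the MLE is elementary.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\cM$ is collapsible. By Lemma \ref{lem:collapse}, it is semialgebraic in the coordinates $(p,h,K)$. The MLE is then an analytic map with semialgebraic graph, and so it is algebraic. Clearly (2) implies (3).

Now suppose that the MLE is elementary but $\cM$ is not collapsible. Take $u_1,\dots,u_m$ as in Definition \ref{def:closed}. We may discard the steps that do not raise the transcendence degree. Then exactly one of $u_j$ and $e^{u_j}$ is algebraic over $k_{j-1}$. It follows that the $u_j$ are linearly independent over $\Q$ modulo constants, and that $k_m$ has transcendence degree $m$ over $k_0$. Let $k$ be an algebraic closure of $k_m$ containing the fitted values. Since $\cT$ is connected, Lemma \ref{lem:trace} shows that $\det A$ and $\tr T$ are nonzero elements of $k$. We will show that $\tr T=0$.

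By \eqref{eq:exp}, both $z_c$ and $e^{z_c}$ lie in $k$. Theorem \ref{thm:Ax} then shows that each $z_c$ is a rational combination of $u_1,\dots,u_m$ plus a constant. Let $\Lambda_0=\{c\in\Lambda: z_c=0\}$. A constant $z_c$ is zero, since $z_c$ vanishes at $h=0$. By Gaussian elimination we can therefore choose $c_1,\dots,c_r\in\Lambda$ with two properties. They form a basis of $(\Lambda/\Lambda_0)\otimes\Q$, and if $u_{j(s)}$ is the last germ that occurs in $z_{c_s}$, then $j(1)<\dots<j(r)$.

Both $z_{c_s}$ and $w_{c_s}$ are algebraic over $k_{j(s)}$, and exactly one of them is algebraic over $k_{j(s)-1}$. Let $D_s$ be a derivation of $k$ that vanishes on $k_{j(s)-1}$ but not on the other one. Put $v_s=D_sp$, and form the $r\times r$ matrices
\[
\mathbf A=\bigl(A(c_{s'},v_s)\bigr)_{s',s},\qquad \mathbf Z=\bigl(Z(c_{s'},v_s)\bigr)_{s',s}.
\]
By Lemma \ref{lem:derivation} both are lower triangular, and for each $s$ exactly one of $\mathbf A_{ss}$ and $\mathbf Z_{ss}$ is nonzero. In particular $\mathbf A-\mathbf Z$ is invertible, so $v_1,\dots,v_r$ are linearly independent.

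Let $W=\{v\in\Lambda\otimes k: A(c,v)=0\text{ for all }c\in\Lambda_0\}$. Since $A$ is nondegenerate, $W$ has dimension $r$, and $A$ pairs it perfectly with the span of $c_1,\dots,c_r$. For $c\in\Lambda_0$ we have $w_c=1$, so Lemma \ref{lem:derivation} gives $v_s\in W$. Thus the $v_s$ form a basis of $W$ and $\mathbf A$ is invertible. It follows that $\mathbf Z$ has zero diagonal.

Finally, $Z(c,\cdot)=0$ for $c\in\Lambda_0$, so the image of $T$ lies in $W$. Hence $\tr T=\tr(\mathbf A^{-1}\mathbf Z)=0$, a contradiction.
\end{proof}

\section{Mixed Elimination Property}\label{sec:MEP}

We now turn to rational estimators. Given a linear order on $\Gamma$, let $\pa(\gamma)$ be the set of neighbors of $\gamma$ in $G$ that come after $\gamma$.

\begin{definition}\label{def:MEP}
The model $\cM$ satisfies the \textbf{mixed elimination property}, or \textbf{MEP}, if $\cD$ is decomposable and $\Gamma$ can be ordered so that for every $\gamma\in\Gamma$:
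\begin{enumerate}[label=(M\arabic*)]
\item $\cQ_{\gamma\gamma}=2^{S_\gamma}$, and $a\cup S_\gamma\in\cL_\gamma$ for all $a\in\cL_\gamma$;
\item $\cQ_{\gamma\eta}=2^{S_\gamma}$ and $\cL_\gamma\subseteq\cL_\eta$ for all $\eta\in\pa(\gamma)$;
\item the vertices in $\pa(\gamma)$ are pairwise adjacent;
\item $a\cup b\in\cD$ for all $a,b\in\cL_\gamma$.
\end{enumerate}
\end{definition}

\begin{example}
In Example \ref{ex:running}, the models $\cM_2$ and $\cM_4$ satisfy the MEP. The model $\cM_3$ violates (M1), and $\cM_1$ violates (M4). By Theorems \ref{thm:elementary} and \ref{thm:rational}, the MLE of $\cM_3$ is algebraic but not rational, and the MLE of $\cM_1$ is not elementary.
\end{example}

For a model with the MEP, define the space of regressors
\[
R_\gamma=F(\cL_\gamma)+\sum_{\eta\in\pa(\gamma)}y_\eta\,F(2^{S_\gamma}).
\]
For a value $s$ of $i_{S_\gamma}$, let $1_s$ denote its indicator function.

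\begin{prop}\label{prop:formula}
If $\cM$ satisfies the MEP, then its MLE is rational. The fitted density is $\hat p(i)$ times the product over $\gamma$ of the normal densities in $y_\gamma$ with mean $r_\gamma\in R_\gamma$ and variance $\sigma_\gamma^2(i_{S_\gamma})$. Here $\hat p$ is given by \eqref{eq:junction}, and
\begin{equation}\label{eq:OLS}
\tau\bigl((y_\gamma-r_\gamma)\varphi\bigr)=0\quad\text{for all }\varphi\in R_\gamma,\qquad\quad \sigma^2_\gamma(s)=\frac{\tau\bigl(1_s\,(y_\gamma-r_\gamma)^2\bigr)}{\tau(1_s)} .
\end{equation}
\end{prop}

\begin{proof}
Let $\gamma$ be the first variable, and let $\cF'\subseteq\cF$ consist of the functions that do not involve $y_\gamma$. By (M1), the space $R_\gamma$ is closed under multiplication by $F(2^{S_\gamma})$. We claim that $R_\gamma\cdot R_\gamma\subseteq\cF'$. For the terms of degree zero in $y$ this is (M4), and for those of degree one it follows from (M1) and (M2). For the quadratic terms, take $\eta\leq\zeta$ in $\pa(\gamma)$. Then $2^{S_\gamma}=\cQ_{\gamma\eta}\subseteq\cQ_{\eta\eta}=\cQ_{\eta\zeta}$ by (M1)--(M3). This proves the claim.

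Let $f\in\cM$ be the fitted density. Given the other variables, $y_\gamma$ is normal with variance $\sigma_\gamma^2=1/K_{\gamma\gamma}\in F(2^{S_\gamma})$ and mean
\[
r_\gamma=\Bigl(h_\gamma-\sum_{\eta\in\pa(\gamma)}K_{\gamma\eta}y_\eta\Bigr)\Big/K_{\gamma\gamma}\ \in R_\gamma .
\]
The functions in \eqref{eq:OLS} lie in $\cF$, where $\tau$ agrees with integration against $f$. So \eqref{eq:OLS} holds. Its first part is a linear system with positive definite Gram matrix. Hence $r_\gamma$ and $\sigma^2_\gamma$ are rational in $\tau$.

Integrating out $y_\gamma$ replaces the terms of $\log f$ that involve $y_\gamma$ by $\frac12K_{\gamma\gamma}r_\gamma^2-\frac12\log K_{\gamma\gamma}$ plus a constant. This lies in $\cF'$. So the marginal of $f$ belongs to the model on $\Gamma\setminus\{\gamma\}$, which again has the MEP. Repeat the argument until only $p$ is left, and apply Proposition \ref{prop:discrete}. The fitted $\mu$ and $\Sigma$ are polynomials in the regression coefficients and variances.
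\end{proof}

For the converse we begin with the small spaces that will serve as obstructions. For $x\in\{\pm1\}^\Delta$ and $a\subseteq\Delta$, write $\chi_a(x)=\prod_{\delta\in a}x_\delta$.

\begin{lemma}\label{lem:obstructions}
None of the following regression spaces, with uniform weights of total mass one, is rational. In (1)--(3) the set of cells is $\{\pm1\}^b$ for a nonempty set $b$, and sums run over the cells.
\begin{enumerate}[label=(\arabic*)]
\item There is one variable, $|b|\geq2$, $h=0$, and $K$ is subject only to $\sum\chi_bK=0$.
\item There is one variable, $h$ is subject only to $\sum\chi_bh=0$, and $K$ is an arbitrary function of $x_s$ for a fixed nonempty $s\subseteq b$.
\item There are two variables, $h=0$, and $K$ is subject only to $\sum\chi_bK_{12}=0$.
\item There are two cells, and $\varphi$ ranges over all functions of the cell. The space is spanned by $\varphi y_1^2$, $y_1y_2$ and $y_2^2$, together with one of the sets $\{y_2y_3,\ \varphi y_3^2\}$, $\{y_2\}$ or $\{\varphi y_2\}$.
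\item The vertices of a cycle of length at least four are labeled by continuous variables, except for at most two consecutive vertices, which are labeled by distinct characters $\chi_a$. The space is spanned by the squares of the variables and by the products of adjacent labels that involve a variable.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we exhibit a non-admissible $\theta\in E$ with $\Phi(\theta)\in\cT_E$, and apply Lemma \ref{lem:unique}. In the first three cases we give moments that depend on a parameter $t$. Their functional on $E$ does not depend on $t$, and it lies in $\cT_E$ because the covariances at $t=0$ are positive definite.

(1) Let $v$ be a positive function with distinct values. Put $\mu=0$ and $\Sigma=v+t\chi_b$. The constraint reads $\sum 1/(t+\chi_bv)=0$. There are at least four distinct real poles, so there are at least three real roots. At most one of them gives an admissible $\theta$.

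(2) Let $v$ be a positive nonconstant function of $x_s$. Put $\mu=t\chi_b$ and $\Sigma=v-t^2$. The constraint reads $t\sum1/(v-t^2)=0$. It has a root with $t^2$ strictly between two consecutive values of $v$. For this root $\Sigma$ is negative in some cell.

(3) Let $v$ be positive and nonconstant. Put $\mu=0$ and $\Sigma=\left(\begin{smallmatrix}v&t\chi_b\\ t\chi_b&1\end{smallmatrix}\right)$. The constraint is the same as in (2), and the same root makes $\Sigma$ indefinite in some cell.

For the last two cases we use Schur complements. Let $\xi$ be a possibly empty vector of orthonormal functions of the cell. Let $M$ be an invertible symmetric matrix indexed by $(y,\xi)$, with $M_{\xi\xi}=I$. The choice
\[
\mu=M_{y\xi}\,\xi,\qquad \Sigma=M_{yy}-M_{y\xi}M_{\xi y}
\]
gives $(y,\xi)$ the averaged second moment matrix $M$. Its canonical parameters are $K=(M^{-1})_{yy}$ and $h=-(M^{-1})_{y\xi}\,\xi$. Moreover $\Sigma$ is positive definite if and only if $M$ is.

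(4) Apply this construction in each cell separately, with the third index standing for $y_3$ or for $\xi=1$. Take
\[
M_+=\begin{pmatrix}18&-17&-4\\-17&17&4\\-4&4&1\end{pmatrix},\qquad
M_-=\begin{pmatrix}3&5/2&2\\5/2&5/4&1\\2&1&1\end{pmatrix}.
\]
Their inverses are
\[
M_+^{-1}=\begin{pmatrix}1&1&0\\1&2&-4\\0&-4&17\end{pmatrix},\qquad
M_-^{-1}=\begin{pmatrix}-1/2&1&0\\1&2&-4\\0&-4&5\end{pmatrix}.
\]
So they define a non-admissible element $\theta$ in each of the three versions of $E$. The functional $\Phi(\theta)$ does not involve the $(1,3)$ entries of $M_\pm$, and it involves the $(1,2)$ entries only through their sum. It is therefore also the functional of the positive definite pair
\[
\begin{pmatrix}18&-29/2&-3\\-29/2&17&4\\-3&4&1\end{pmatrix},\qquad
\begin{pmatrix}3&0&0\\0&5/4&1\\0&1&1\end{pmatrix}.
\]

(5) By contracting edges between continuous variables, we may assume that the cycle is $1,2,3,4$, with any characters in positions $3$ and $4$. Take
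\[
M=\begin{pmatrix}3/4&0&1&-1/2\\0&3/4&-1/2&1\\1&-1/2&1&0\\-1/2&1&0&1\end{pmatrix}.
\]
The Schur complement of the lower right block is the indefinite matrix $P=\left(\begin{smallmatrix}-1/2&1\\1&-1/2\end{smallmatrix}\right)$. The upper right block of $M$ equals $P\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Hence $M^{-1}$ vanishes in positions $(1,3)$ and $(2,4)$, and $M$ defines a non-admissible $\theta\in E$. Replacing the $(1,3)$ and $(2,4)$ entries of $M$ by zero does not change the functional, and it gives a positive definite matrix.
\end{proof}

Next we describe how these spaces arise inside a model. Call $\cM$ \textbf{conditionally rational} if it is collapsible and its regression space $(\cI,p,E)$ is rational for every $p$ in the log-linear model of $\cD$. Deleting a continuous variable preserves this property.

\begin{lemma}\label{lem:twist}
Let $\cM$ be conditionally rational. Let $U$ be a subgroup of $2^\Delta$ under symmetric difference $\triangle$, and let $e\subseteq\Delta$. On the cells $\{\pm1\}^\Delta$, let $E(U,e)$ be the span of
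\[
\chi_a\,y_\gamma y_\eta\quad(a\in\cQ_{\gamma\eta}\cap U)\qquad\text{and}\qquad \chi_a\,y_\gamma\quad(a\in\cL_\gamma,\ a\triangle e\in U).
\]
Let $E(U)$ be the span of the first family alone. Both spaces are rational for uniform weights. They are also rational for the weights $1+\rho\chi_d$, whenever $|\rho|<1$ and $d\in\cD\cap U$.
\end{lemma}

\begin{proof}
Put $x_\delta=1$ if $i_\delta=0$, and $x_\delta=-1$ otherwise. Spread the weight of each $x$ evenly over the cells above it. The resulting $p$ lies in the log-linear model of $\cD$. Apply Lemma \ref{lem:operations}(a) to the permutations of the nonzero levels of each variable. The invariants in $F(\cC)$ are spanned by the $\chi_a$ with $a\in\cC$, and we may merge the cells above each $x$.

Next let the group $\{s\in\{\pm1\}^\Delta:\chi_a(s)=1\text{ for all }a\in U\}$ act by $(x,y)\mapsto(sx,\chi_e(s)y)$. It preserves the weights, and its invariants form $E(U,e)$. The invariants of $y\mapsto-y$ in this space form $E(U)$.
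\end{proof}

In what follows we delete all continuous variables that are not mentioned, and we merge cells whenever possible.

\begin{lemma}\label{lem:local}
Let $\cM$ be conditionally rational. Then (M1) holds for every $\gamma$. If $\gamma$ and $\eta$ are adjacent, then $\cQ_{\gamma\eta}=2^{S_\gamma\cap S_\eta}$, and one of $S_\gamma$ and $S_\eta$ contains the other.
\end{lemma}

\begin{proof}
The numbers below refer to Lemma \ref{lem:obstructions}. If $\cQ_{\gamma\gamma}\neq2^{S_\gamma}$, take a minimal $b\subseteq S_\gamma$ outside $\cQ_{\gamma\gamma}$. Then $|b|\geq2$ and $E(2^b)$ is the space (1), which contradicts Lemma \ref{lem:twist}.

If $a\in\cL_\gamma$ but $a\cup S_\gamma\notin\cL_\gamma$, take a minimal $b\subseteq a\cup S_\gamma$ outside $\cL_\gamma$. Then $s=b\cap S_\gamma$ is nonempty and $E(2^b,\emptyset)$ is the space (2). This proves (M1).

If $\gamma$ and $\eta$ are adjacent and $\cQ_{\gamma\eta}\neq2^{S_\gamma\cap S_\eta}$, take a minimal $b\subseteq S_\gamma\cap S_\eta$ outside $\cQ_{\gamma\eta}$. Then $b$ is nonempty and $E(2^b)$ is the space (3).

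Finally, suppose that $\delta\in S_\gamma\setminus S_\eta$ and $\delta'\in S_\eta\setminus S_\gamma$. By collapsibility, $d=\{\delta,\delta'\}$ lies in $\cD$. In $E(2^d)$ the entry $K_{\gamma\gamma}$ is any function of $x_\delta$, the entry $K_{\eta\eta}$ is any function of $x_{\delta'}$, and $K_{\gamma\eta}$ is constant. Use the weights $1+\rho\chi_d$ and let $\rho\to1$. By Lemma \ref{lem:operations}(b), the restriction to the two cells with $x_\delta=x_{\delta'}$ is rational. But this is the space (3) with $|b|=1$.
\end{proof}

\begin{lemma}\label{lem:first}
If $\cM$ is conditionally rational and $\Gamma\neq\emptyset$, then some $\gamma\in\Gamma$ satisfies (M2) and (M3) with $\pa(\gamma)$ equal to the set of all its neighbors.
\end{lemma}

\begin{proof}
Let $S$ be inclusion-minimal among the sets $S_\gamma$. Let $C$ be a connected component of the subgraph of $G$ induced by $\{\gamma:S_\gamma=S\}$. Let $B$ be the set of vertices outside $C$ that have a neighbor in $C$. By Lemma \ref{lem:local}, $S_\zeta\supsetneq S$ for $\zeta\in B$, and $\cQ_{\gamma\eta}=2^S$ for every edge that meets $C$. Put
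\[
\cA=\{a\subseteq\Delta\setminus S: a\in\cL_\gamma\text{ for some }\gamma\in C\}.
\]
Define a graph $G^*$ on $C\cup B\cup\cA$. On $C\cup B$ it agrees with $G$. A variable $\gamma$ is joined to $a\in\cA$ when $a\in\cL_\gamma$, and any two elements of $\cA$ are joined. We show in three steps that $B\cup\cA$ is complete and that $G^*$ is chordal.

\emph{Step 1: $B$ is complete.} Suppose that $\zeta,\zeta'\in B$ are distinct and not adjacent. A shortest path between them with interior in $C$ is an induced path. Choose $\delta\in S_\zeta\setminus S$ and $\delta'\in S_{\zeta'}\setminus S$, with $\delta=\delta'$ if possible. Then $d=\{\delta,\delta'\}$ lies in $\cD$ by collapsibility. Consider $E(2^d)$ on the path. Here $K_{\zeta\zeta}$ is any function of $x_\delta$, $K_{\zeta'\zeta'}$ is any function of $x_{\delta'}$, and the remaining entries are constant. If $\delta\neq\delta'$, restrict to $x_\delta=x_{\delta'}$ as in the proof of Lemma \ref{lem:local}. Contracting the interior of the path to one vertex gives the first version of the space (4), a contradiction.

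\emph{Step 2: every $\zeta\in B$ is joined to every $a\in\cA$.} Suppose that $a\notin\cL_\zeta$. By (M1) we may replace $a$ by $a\setminus S_\zeta$. Choose $\delta\in S_\zeta\setminus S$, so that $\delta\notin a$. Take a shortest path $\zeta,\gamma_1,\dots,\gamma_n$ with all $\gamma_j\in C$ and $a\in\cL_{\gamma_n}$. It is induced, and $a\notin\cL_{\gamma_j}$ for $j<n$. Consider $E(2^{\{\delta\}},a)$ on this path, and substitute $\chi_ay$ for $y$. Two cells remain. The entry $K_{\zeta\zeta}$ is arbitrary and the other entries of $K$ are constant. The only linear coefficient is $h_{\gamma_n}$. It is arbitrary if $a\cup\{\delta\}\in\cL_{\gamma_n}$, and constant otherwise. Contracting $\gamma_1,\dots,\gamma_n$ to one vertex gives one of the other two versions of the space (4), a contradiction.

\emph{Step 3: $G^*$ is chordal.} Consider a chordless cycle of length at least four. It has at most two vertices in the complete set $B\cup\cA$, and if it has two, they are consecutive. If it avoids $\cA$, consider $E(\{\emptyset\})$. If it contains exactly one $a\in\cA$, consider $E(\{\emptyset\},a)$. If it contains $a,b\in\cA$, consider $E(\{\emptyset,a\triangle b\},a)$. In the last case all variables on the cycle lie in $C$, so $\chi_{a\triangle b}$ does not occur in $K$. In each case we obtain a space of type (5), a contradiction.

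By Dirac's theorem, $G^*$ has a simplicial vertex $\gamma\in C$. All its neighbors in $G$ lie in $C\cup B$, so (M3) holds. Let $\eta$ be such a neighbor. We know that $\cQ_{\gamma\eta}=2^S$. If $a\in\cL_\gamma$, then $a\setminus S$ is a neighbor of $\gamma$ in $G^*$, and hence also of $\eta$. So $a\setminus S\in\cL_\eta$. Since $S\subseteq S_\eta$, condition (M1) for $\eta$ gives $a\in\cL_\eta$. This proves (M2).
\end{proof}

\begin{theorem}\label{thm:rational}
A hierarchical interaction model has rational MLE if and only if it satisfies the MEP.
\end{theorem}

\begin{proof}
One direction is Proposition \ref{prop:formula}. Suppose that the MLE is rational. By Theorem \ref{thm:elementary} the model is collapsible, which gives (M4). By Lemma \ref{lem:collapse}, the fitted $p$ is the MLE in the log-linear model of $\cD$. So $\cD$ is decomposable by Proposition \ref{prop:discrete}.

Fix $p$ in the log-linear model. Consider the affine subspace of those $\tau$ that agree with $\varphi\mapsto\sum_ip(i)\varphi(i)$ on $F(\cD)$. On this subspace the fitted $(h,K)$ is the inverse mean map of $(\cI,p,E)$, and it is rational by Remark \ref{rem:regular}. Thus $\cM$ is conditionally rational, and Lemma \ref{lem:local} gives (M1). Let the variable provided by Lemma \ref{lem:first} come first. Delete it and repeat. The resulting order satisfies (M2) and (M3).
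\end{proof}

\begin{remark}
Neither criterion depends on the numbers of levels. The MEP is inherited under deletion of continuous variables, so the order can be found greedily.
\end{remark}

\section{Model families satisfying the MEP}\label{sec:families}

\subsection{Mixed graphical models}

Let $\cG$ be a graph on $\Delta\cup\Gamma$. Its \textbf{graphical model} \cite{LW89} is defined as follows. A set $a\subseteq\Delta$ belongs to $\cD$, $\cL_\gamma$ or $\cQ_{\gamma\eta}$ when $a$, $a\cup\{\gamma\}$ or $a\cup\{\gamma,\eta\}$, respectively, is complete in $\cG$. The \textbf{homogeneous graphical model} is obtained by replacing each nonempty $\cQ_{\gamma\eta}$ with $\{\emptyset\}$.

A path in $\cG$ is \textbf{forbidden} if it joins two nonadjacent discrete vertices and all its interior vertices are continuous. The marked graph $\cG$ is \textbf{decomposable} if it is chordal and has no forbidden path; see \cite[Ch.~2]{Lau96}. The ``if'' direction of the first statement below is the theorem of Frydenberg and Lauritzen \cite{FL89}.

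\begin{cor}\label{cor:graphical}
Consider the graphical model or the homogeneous graphical model of $\cG$.
\begin{enumerate}[nosep]
\item The MLE is rational if and only if $\cG$ is decomposable.
\item If $\cG$ has no forbidden path, then the MLE is algebraic.
\item If $\cG$ has a forbidden path, then the MLE is not elementary.
\end{enumerate}
\end{cor}

\begin{proof}
There is no forbidden path exactly when the discrete neighbors of each component of $G$ form a complete set. This is equivalent to collapsibility. Indeed, $a\cup b\cup S_C$ always consists of such neighbors, and $a$ and $b$ may be taken to be any two singletons among them. So (2) and (3) follow from Theorem \ref{thm:elementary}.

Suppose that the MLE is rational. By (3) there is no forbidden path. Order $\Gamma$ as in the MEP. By (M2)--(M4), each continuous vertex is simplicial in $\cG$ once its predecessors are removed. The graph that remains on $\Delta$ is chordal because $\cD$ is decomposable. Hence $\cG$ is chordal.

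Conversely, let $\cG$ be decomposable. Then $\cD$ is decomposable. Apply Dirac's theorem to a component of $G$ together with its discrete neighbors. This gives a continuous vertex $\gamma$ that is simplicial in $\cG$. If $N$ is its set of discrete neighbors, then $\cL_\gamma=2^N$ and $S_\gamma\in\{N,\emptyset\}$, and (M1)--(M4) hold for $\gamma$. Removing $\gamma$ leaves a decomposable graph, so the MEP follows by induction.
\end{proof}

\subsection{Homogeneous models}

A hierarchical interaction model is \textbf{homogeneous} if all $S_\gamma$ are empty, that is, if the covariance matrix is the same in every cell. Then (M1) is automatic and (M2) only compares the linear complexes. When the covariance is unrestricted, (M3) is automatic as well, and Theorem \ref{thm:rational} takes the following form.

\begin{cor}
A homogeneous model with complete graph $G$ has rational MLE if and only if $\cD$ is decomposable, the complexes $\cL_\gamma$ form a chain under inclusion, and $\cD$ contains the union of any two sets in the largest of them.
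\end{cor}

Two linear complexes that are not nested lead to the four-cycle in Lemma \ref{lem:obstructions}(5). This is the analogue, for canonical parameters, of the seemingly unrelated regressions model, whose likelihood equations have several solutions \cite{DR04}.

\section{Discussion}\label{sec:disc}

We have divided the hierarchical interaction models into three classes. Models with the MEP are fitted by least squares and a product formula. The other collapsible models require the solution of a nonlinear polynomial system. The remaining models admit no elementary formula. Two questions are left open by these results.

\begin{question}
Which collapsible models have an MLE that can be expressed by radicals?
\end{question}

Our notion of an elementary function allows roots of arbitrary polynomials, so Theorem \ref{thm:elementary} does not decide this. Some models without the MEP are solvable by radicals. For instance, the equation in the proof of Proposition \ref{prop:discrete} is a cubic when $n=3$. A full answer would require the Galois groups of the likelihood equations.

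\begin{question}
Which models have rational MLE if the inclusion $\cQ_{\gamma\eta}\subseteq\cQ_{\gamma\gamma}$ is weakened to $\cQ_{\gamma\eta}\subseteq\cL_\gamma$?
\end{question}

We have used Edwards's definition throughout; a modified class is considered in \cite{Lau96}. Without the inclusion, a regression slope may depend on a factor on which the residual variance does not, so there are further models with rational MLE. The operations of Lemma \ref{lem:operations} still apply, but the list of obstructions would have to be extended.

\end{document}
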